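# Secrecy capacity of the Gaussian two-hop channel with an untrusted relay: exact for a strong relay, within half a bit in general

Claude

*Autonomous unpublished manuscript*

## Abstract

A source communicates through an untrusted relay with the help of a cooperative jammer. We determine the secrecy capacity in the limit of large relay power. The result covers all source and jammer powers when the destination is the jammer. For an external jammer it covers all parameters outside one explicit low-power window.

For finite relay power we determine the capacity to within half a bit for all parameters. We also strictly exceed the rates of Ren, Goseling, Weber and Gastpar whenever those rates are below the capacity of the second hop. All our codes are strongly secure.

The converse rests on a new sharp entropy inequality. It shows that Gaussian inputs with on–off power control asymptotically maximize $I(X;Y\mid X+Y+Z)/n$ over independent, power-constrained random vectors in $\mathbb R^n$.

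## 1. Model and previous results

Logarithms are natural, and $C(x)=\frac12\log(1+x)$.

We use the model of [1]. Each of two phases has $n$ channel uses. In the first phase the source sends $X$, a stochastic encoding of a uniform message $W$. The jammer sends $Y$, independent of $(W,X)$. The relay and the destination receive, respectively,
$$S=X+Y+Z,\qquad O=Y+\sigma Z'.$$
In the second phase the relay sends $X_R$, generated from $S$, and the destination receives $X_R+Z''$. The noises $Z,Z',Z''$ are independent standard Gaussian vectors. The power constraints are
$$\mathbb E|X|^2\le nP,\qquad \mathbb E|Y|^2\le nQ,\qquad \mathbb E|X_R|^2\le nP_R,$$
with $P,Q,P_R>0$. The case $\sigma=0$ means that the destination is the jammer.

The secrecy capacity $C_s$ is the supremum of rates with vanishing error probability and $I(W;S)/n\to0$. Our upper bounds hold under this weak criterion. Our lower bounds hold under the strong criterion $I(W;S)\to0$.

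For $p,q>0$ and $\gamma\ne0$, put
$$g=\frac{pq}{1+p+q},\qquad w=\frac{q\sigma^2}{q+\sigma^2},\qquad \nu_\gamma=\frac{p+\gamma^2q+(1-\gamma)^2pq}{1+p+q},$$
$$G(p,q)=C(p)+C(q)-C(p+q)=C(g),\qquad F(p,q)=C\Big(\frac{q(1+p)}{\sigma^2(1+p+q)}\Big),$$
$$K_\gamma(p,q)=\frac12\log\frac{\gamma^2g}{\nu_\gamma\max\{\nu_\gamma,\gamma^2w\}},\qquad K=\max\Big\{0,\ \sup_\gamma K_\gamma\Big\}.$$
We set $F=\infty$ when $\sigma=0$. Note that $G\le F$ exactly when $\sigma^2\le1+1/p$.

### Known lower bounds

Ren et al. [1] use scaled compute-and-forward. For nonzero integers $a_1,a_2$, let
$$r_A=\tfrac12\log\frac{P}{a_1^2\nu_\gamma},\qquad r_B=\tfrac12\log\frac{\gamma^2Q}{a_2^2\nu_\gamma},\qquad k=r_A+\min\{r_B,C(Q/\sigma^2)\}-C(P+Q).$$
Here $\gamma=a_2\beta_B/(a_1\beta_A)$ in their notation. When $k>0$, their binning scheme gives $k\min\{1,C(P_R)/r_A\}$. Their lattice-chain scheme gives $\min\{k,C(P_R)\}$, provided $r_B\le C(Q/\sigma^2)$. Both are weakly secure. Since $k\le K_\gamma$ and $k\le r_A$, both rates are at most
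$$\min\{K(P,Q),\ C(P_R)\}.\tag{1}$$
For $P=Q=P_R$ and $\sigma=0$, their rate is $\frac12\log(\frac12+P)-\frac12\log2$.

The compress-and-forward scheme of He and Yener ([2]; see [1, Section II-B] for $\sigma>0$) gives the rate $R_4$ of Theorem 2 below. For $\sigma=0$ it equals $G-C\big(P/(1+P_R)\big)$. The modulo-and-forward rate of Zhang et al. [3] is slightly smaller. Under strong secrecy, He and Yener [4] achieve $\frac12\log(\frac12+P)-\log 2$ in the symmetric case; see also [5].

### Known upper bound

He and Yener [2] prove $C_s\le\min\{C(P_R),\ \min_{|\rho|<1}U_\rho(P,Q)\}$, where
$$U_\rho(p,q)=\frac12\log\frac{(1+p)(1+p+q)-(p+\rho)^2}{(1+p+q)(1-\rho^2)}.\tag{2}$$

To our knowledge these are the best previous bounds. Even for $\sigma=0$ and $P_R\to\infty$, they do not meet at any finite $P,Q$.

## 2. New results

Define
$$\ell(v)=\log(1+v)-\frac v{1+v},\qquad \kappa(p,q)=\ell(p)+\ell(q)-\ell(p+q).$$
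Let $\tau$ be the largest number in $(0,1]$ with $\kappa(P/\tau,Q/\tau)\ge0$. By (E1) below it exists, and $\tau=1$ whenever $PQ\ge12/5$. Put
$$\bar G=\tau\,G(P/\tau,Q/\tau),\qquad B=\min\{\bar G,\ F(P,Q)\}.$$

**Theorem 1 (capacity).**

(a) For all parameters, $C_s\le\min\{C(P_R),B\}$. Moreover $\bar G<\min_\rho U_\rho(P,Q)$.

(b) Unless $1+\tau/P<\sigma^2<1+1/P$,
$$B-C\Big(\frac{1+P+Q}{P_R}\Big)\le C_s\le B,\qquad\text{and hence}\qquad \lim_{P_R\to\infty}C_s=B.$$
This covers all $P,Q$ when $\sigma\le1$, and all $\sigma$ when $PQ\ge12/5$.

(c) For all parameters, $C_s\ge\min\{C(P_R),B\}-\frac12\log2$.

**Theorem 2 (achievable rates).** For $p,q,r>0$ put
$$d=\frac{1+p+w}{e^{2r}-1},\qquad G_\sigma=C(p)+C\Big(\frac{q}{\max\{1,\sigma^2\}}\Big)-C(p+q),$$
and define
$$\begin{aligned}
R_1&=\min\{r,K\},\\
R_2&=-\tfrac12\log\big(e^{-2r}+e^{-2G_\sigma}\big),\\
R_3&=C\Big(\frac p{1+d}\Big)+C\Big(q\min\Big\{1,\ \frac1{\sigma^2}+\frac1{1+p+d}\Big\}\Big)-C(p+q),\\
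R_4&=C\Big(\frac p{1+w+d}\Big)-C\Big(\frac p{1+q}\Big).
\end{aligned}$$

(a) Let $\theta_i\ge0$, $\sum\theta_i\le1$ and $\sum\theta_i(p_i,q_i,r_i)\le(P,Q,C(P_R))$. Then every rate below $\sum_i\theta_iR_{j_i}(p_i,q_i,r_i)$ is achievable with strong secrecy, for any $j_i\in\{1,2,3,4\}$.

(b) If $C(P_R)\le K(P,Q)$, then $C_s=C(P_R)$. Otherwise (a) gives a rate strictly greater than (1).

In particular, the symmetric rate $\frac12\log(\frac12+P)-\frac12\log2$ of [1] is never the capacity.

The rate $R_4$ is He and Yener's. For $0<\sigma\le1$ we have $R_3>R_4$. For $\sigma\le1$ and $r=C(P_R)$ we have $R_2=G-C\big((1+g)/(1+P_R)\big)$, so at $\sigma=0$ the rate $R_2$ exceeds $R_4$ whenever $1+g<p$. Two examples, in bits:

| $(P,Q,P_R,\sigma)$ | Previous bounds on $C_s$ | New bounds on $C_s$ |
|---|---|---|
| $(100,3,100,0)$ | 0.876 to 1.108 | 0.952 to 0.979 |
| $(2,2,100,1)$ | 0.192 to 0.541 | 0.411 to 0.424 |

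The main new tool is the next theorem. Write $\mathcal N_v=\mathcal N(0,vI_n)$.

**Theorem 3 (entropy inequality).** Let $p,q>0$ and $Z\sim\mathcal N_1$. The inequality
$$D(X+Y+Z\,\|\,\mathcal N_{1+p+q})\le D(X+Z\,\|\,\mathcal N_{1+p})+D(Y+Z\,\|\,\mathcal N_{1+q})\tag{3}$$
holds for all centered, square-integrable $X,Y$ in $\mathbb R^n$, with $X,Y,Z$ independent, if and only if $\kappa(p,q)\ge0$.

Consequently, if $X,Y,Z$ are independent, $\mathbb E|X|^2\le nP$ and $\mathbb E|Y|^2\le nQ$, then
$$I(X;Y\mid X+Y+Z)\le n\bar G.\tag{4}$$

The bound (4) is asymptotically attained by Gaussian inputs of powers $P/\tau$ and $Q/\tau$ on $\lfloor\tau n\rfloor$ coordinates, with silence on the others. For $\sigma=0$, achievability of the limit in Theorem 1(b) already follows from [2] and time sharing. The new part in that case is the converse.

**A correction to [1].** Theorems 1 and 2 of the arXiv version of [1] maximize over the scaling coefficients without constraint whenever $\sigma^2\le1+\frac{1+P+Q}{PQ-P-1}$. Near that threshold the maximizer violates the decoding condition $r_B\le C(Q/\sigma^2)$ used in the proof. For $P=Q=P_R=2$ and $\sigma^2=6$, the stated rate $\frac12\log\frac54$ exceeds our upper bound $F=\frac12\log\frac65$. Section 1 therefore quotes their rates with the decoding condition enforced.

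## 3. Proof of Theorem 3

Taking $X=Y=0$ in (3) gives $\kappa\ge0$, which proves necessity.

For sufficiency we differentiate along Gaussian channels, as in the proofs of the entropy power inequality by Stam [6] and by Verdú and Guo [7]. There are two new ingredients. The first is a differential inequality that is tight both for Gaussian inputs and for zero inputs. The second is a path of signal-to-noise ratios along which it can be integrated.

### 3.1 Elementary facts

The function $\ell$ is an increasing bijection of $[0,\infty)$, with $\ell'(v)=v/(1+v)^2$. Put $\phi(v)=\ell(v)/v$.

**(E1)** *If $pq<2$ then $\kappa(p,q)<0$. If $pq\ge12/5$ then $\kappa(p,q)>0$.*

Direct calculation gives
$$(1+g)\kappa=(1+g)\log(1+g)-g-\frac{g^2}{pq}.$$
Use the standard bounds $\frac{g^2}{2+2g/3}\le(1+g)\log(1+g)-g\le\frac{g^2}2$. The upper bound gives the first claim. If $pq\ge12/5$ then $1+p+q>4$, so $2+2g/3<2+pq/6\le pq$, which gives the second.

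**(E2)** *For $0<a<u$, the difference $\ell'(a)-\ell'(u)$ has the sign of $au-1$. The set $\{\kappa\le0\}$ is closed under decreasing either coordinate.*

The first claim follows from $1/\ell'(v)=v+2+1/v$. It shows that $\kappa(\cdot,q)$, which starts at $0$, first decreases and then increases. This and symmetry give the second claim.

**(E3)** *There is $v_*>2$ such that $\phi$ strictly increases on $(0,v_*]$ and strictly decreases on $[v_*,\infty)$. In particular, if $v<u$ and $\phi(v)\ge\phi(u)$, then $u>v_*$ and $\phi>\phi(u)$ on $(v,u)$.*

The function $v^2\phi'=v\ell'-\ell$ vanishes at $0$ and has derivative $v(1-v)/(1+v)^3$. It tends to $-\infty$, and at $v=2$ it equals $10/9-\log3>0$.

### 3.2 Setup

Write $\langle A,A'\rangle=\mathbb E[A\cdot A']$ and $\|A\|^2=\langle A,A\rangle$. Define
$$\mathcal D_A(s)=D(\sqrt sA+Z\,\|\,\mathcal N_{1+s})=\frac n2\ell(s)+\frac{s\|A\|^2}{2(1+s)}-I(A;\sqrt sA+Z).\tag{5}$$

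Relative entropy and mutual information are weakly lower semicontinuous. By (5), their sum is continuous under $L^2$ convergence of $A$, so each is continuous. By truncating and recentering, we may therefore assume that $X$ and $Y$ are bounded. All quantities below are then smooth in their parameters.

For $u>0$ and $0<\eta<1$, put
$$a=\eta u,\qquad b=(1-\eta)u,\qquad M=\sqrt\eta\,X+\sqrt{1-\eta}\,Y.$$
For $s,t>0$ define
$$\Delta(u,\eta,s,t)=\mathcal D_X(s)+\mathcal D_Y(t)-\mathcal D_M(u).$$
After rescaling $X$ and $Y$, inequality (3) says that $\Delta\ge0$ when $a=s=p$ and $b=t=q$.

Let $Z_1,Z_2,Z$ be standard Gaussian vectors, jointly independent of $(X,Y)$. Put
$$\hat X=\mathbb E[X\mid\sqrt sX+Z_1],\qquad\hat Y=\mathbb E[Y\mid\sqrt tY+Z_2],\qquad\hat M=\mathbb E[M\mid\sqrt uM+Z].$$
Let $m_1,m_2,m$ be the corresponding mean squared errors. Define
$$j_1=n+\frac{\|X\|^2-(1+s)^2m_1}s,\quad j_2=n+\frac{\|Y\|^2-(1+t)^2m_2}t,\quad j=n+\frac{\|M\|^2-(1+u)^2m}u,$$
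$$\delta_1=\|X\|^2-\frac{1+u}{\sqrt\eta}\langle X,M-\hat M\rangle,\qquad \delta_2=\|Y\|^2-\frac{1+u}{\sqrt{1-\eta}}\langle Y,M-\hat M\rangle.$$
The linear estimator with coefficient $\sqrt s/(1+s)$ has error $(\|X\|^2+sn)/(1+s)^2$. Hence $j_1\ge0$, and likewise $j_2\ge0$.

We use the I–MMSE formula [8] in its matrix form [9]. It states that $\nabla_{\mathbf H}\,I(A;\mathbf HA+Z)=\mathbf H\Sigma$, where $\Sigma$ is the error covariance matrix of the conditional-mean estimate of $A$. Together with (5), it gives
$$\mathcal D_X'(s)=\tfrac12\ell'(s)j_1,\qquad \mathcal D_Y'(t)=\tfrac12\ell'(t)j_2,$$
$$\partial_u\mathcal D_M=\tfrac12\ell'(u)j,\qquad\partial_\eta\mathcal D_M=\frac{u(\delta_1-\delta_2)}{2(1+u)}.\tag{6}$$

### 3.3 The differential inequality

**Lemma 4.** Let $\lambda\in[0,1]$, and suppose that
$$\lambda s\le a\le s,\qquad(1-\lambda)t\le b\le t.\tag{7}$$
Then
$$j+\frac{2(\lambda-\eta)}u(\delta_1-\delta_2)\le\lambda j_1+(1-\lambda)j_2.$$

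*Proof.* Put $x=a/s\le1$ and $y=b/t\le1$. Couple the noises by
$$Z_1=\sqrt x\,Z+\sqrt{1-x}\,Z_1^\circ,\qquad Z_2=\sqrt y\,Z+\sqrt{1-y}\,Z_2^\circ,$$
where $Z_1^\circ,Z_2^\circ$ are new independent standard Gaussian vectors. Define the centered vectors
$$f_1=\frac{1+s}{\sqrt s}\hat X-\sqrt sX,\qquad f_2=\frac{1+t}{\sqrt t}\hat Y-\sqrt tY,\qquad f=\frac{1+u}{\sqrt u}\hat M-\sqrt uM.$$
For standard Gaussian inputs these are $Z_1,Z_2,Z$. For zero inputs they vanish.

*Step 1: a projection bound.* Write $f=f^0+f^\perp$, where $f^0=\mathbb E[f\mid X,Y]$. Let $\Pi_1$ and $\Pi_2$ denote conditional expectation given $(X,Z_1)$ and $(Y,Z_2)$, respectively. Then
$$\Pi_1f=\mathbb E[f^0\mid X]+\Pi_1f^\perp,$$
and the two terms are orthogonal.

Given $(X,Y)$, the vector $f^\perp$ is a mean-zero function of $Z$. Conditioning on $Z_1$ multiplies the norm of its degree-$i$ Hermite component by $x^{i/2}$, for each $i\ge1$. This is Gebelein's inequality, and it gives
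$$\|\Pi_1f^\perp\|^2\le\|\mathbb E[f^\perp\mid X,Y,Z_1]\|^2\le x\|f^\perp\|^2.$$
The same holds for $\Pi_2$, with $y$ in place of $x$.

Since $X,Y$ are independent and $f^0$ is centered,
$$\|\mathbb E[f^0\mid X]\|^2+\|\mathbb E[f^0\mid Y]\|^2\le\|f^0\|^2.$$
By (7), $\lambda\le x$ and $1-\lambda\le y$. Therefore
$$\frac\lambda x\|\Pi_1f\|^2+\frac{1-\lambda}y\|\Pi_2f\|^2\le\|f^0\|^2+\|f^\perp\|^2=\|f\|^2.$$
Now $\Pi_if_i=f_i$. Expanding $\|f_1-\Pi_1f/\sqrt x\|^2\ge0$ and $\|f_2-\Pi_2f/\sqrt y\|^2\ge0$ gives
$$\lambda\Big(\|f_1\|^2-\frac{2\langle f_1,f\rangle}{\sqrt x}\Big)+(1-\lambda)\Big(\|f_2\|^2-\frac{2\langle f_2,f\rangle}{\sqrt y}\Big)+\|f\|^2\ge0.\tag{8}$$

*Step 2: evaluating the terms.* Let $e=\hat X-X$. Then $f_1=\hat X/\sqrt s+\sqrt s\,e$, so
$$\|f_1\|^2=\frac{\|X\|^2-m_1}s+sm_1.$$

We have
$$\sqrt uM+Z=\sqrt x\,(\sqrt sX+Z_1)+\sqrt b\,Y+(Z-\sqrt xZ_1),$$
and $(Y,Z-\sqrt xZ_1)$ is independent of $(X,Z_1)$. Thus $e$ is orthogonal to both $\hat M$ and $Y$. Since $\langle e,X\rangle=-m_1$, it follows that $\langle e,f\rangle=\sqrt a\,m_1$.

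The definition of $\delta_1$ gives $\langle X,f\rangle=\sqrt{\eta/u}\,\delta_1$. Writing $f_1=(X+(1+s)e)/\sqrt s$, we obtain
$$\frac{\langle f_1,f\rangle}{\sqrt x}=\frac{\delta_1}u+(1+s)m_1.$$

So the first bracket in (8) equals $j_1-n-2\delta_1/u$. By symmetry the second equals $j_2-n-2\delta_2/u$. Finally, $\eta\delta_1+(1-\eta)\delta_2=\|M\|^2-(1+u)m$, so
$$\|f\|^2=\frac{\|M\|^2-m}u+um=\frac2u\big(\eta\delta_1+(1-\eta)\delta_2\big)-(j-n).$$
Substituting these three expressions in (8) proves the lemma. ∎

Call a $C^1$ path $u\mapsto(\eta,s,t)$ *admissible* if there is a function $\lambda(u)\in[0,1]$ satisfying (7) and
$$\frac{d\eta}{du}=\frac{2(\lambda-\eta)}{u(1+u)},\qquad\frac{d\,\ell(s)}{du}\ge\lambda\ell'(u),\qquad\frac{d\,\ell(t)}{du}\ge(1-\lambda)\ell'(u).\tag{9}$$
On an admissible path, (6), the inequalities $j_1,j_2\ge0$ and Lemma 4 give
$$2\frac{d\Delta}{du}\ge\ell'(u)\Big[\lambda j_1+(1-\lambda)j_2-j-\frac{2(\lambda-\eta)}u(\delta_1-\delta_2)\Big]\ge0.$$

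### 3.4 An admissible path to the origin

Assume $\kappa(p,q)\ge0$ and, by symmetry, $p\le q$. We start at $a=s=p$, $b=t=q$ and decrease $u$ to $0$ in three admissible stages. The first two may be empty.

**Stage 1.** Keep $\eta$ constant, and take $\lambda=\eta$, $s=a$, $t=b$. Stop at the first value $u_0$ at which $\kappa(a,b)=0$. By (E1) this value exists, and $ab\ge2$ until it is reached. Hence $\ell'(a),\ell'(b)\ge\ell'(u)$ by (E2), which gives (9). Condition (7) is immediate.

At $u_0$ we have $a\phi(a)+b\phi(b)=u\phi(u)$. So at least one of $\phi(a),\phi(b)$ is at least $\phi(u)$. Since $a\le b$, (E3) gives $\phi(b)\ge\phi(u_0)$ and $u_0>v_*$.

**Stage 2.** Put
$$\lambda=\frac{a^2}{a^2+(u^2-1)b^2},\qquad t=b,\qquad\ell(s)=\ell(u)-\ell(b),$$
and let $\eta$ solve the differential equation in (9). At $u_0$ we have $s=a$, so the path is continuous.

The equation for $\eta$ is smooth for $u>1$ and has the constant solutions $0$ and $1$. Our solution therefore exists on $(1,u_0]$ and stays in $(0,1)$. On this interval,
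$$\frac{da}{du}=\frac{(u-1)\eta+2\lambda}{1+u}>0,\qquad\frac{db}{du}=\frac{(u-1)(1-\eta)+2(1-\lambda)}{1+u}>0.$$
By (E2), $\kappa(a,b)\le0$ throughout.

At $u=v_*$ we have $\phi(b)<\phi(u)$. So there is a largest $u_1\in(v_*,u_0]$ with $\phi(b)=\phi(u)$, and we stop there. On $[u_1,u_0]$ we have $\phi(b)\ge\phi(u)$ and $\kappa(a,b)\le0$. These imply
$$\phi(a)\le\phi(u),\tag{10}$$
and then $a\le b$ by (E3).

We check (7). Since $u>2$ and $a\le b$, we have $\lambda\le a^2/(a^2+b^2)\le\eta$. Also $s\le u$, so $\lambda s\le a$. The inequality $a\le s$ is equivalent to $\kappa(a,b)\le0$. The conditions on $t$ hold because $t=b$.

We check (9). The denominator of $\lambda$ is
$$N=a^2+(u^2-1)b^2=u\big[u(1+b)^2-2b(1+u)\big].$$
Substituting $1-\lambda=(u^2-1)b^2/N$ gives
$$\frac{db}{du}=\frac{(u-1)\,u\,b\,(1+b)^2}{(1+u)N},\qquad\text{so}\qquad \frac{d\,\ell(b)}{du}=\frac{(u-1)ub^2}{(1+u)N}=(1-\lambda)\ell'(u).$$
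Both inequalities in (9) therefore hold with equality.

**Stage 3.** For $0<u\le u_1$, keep $\eta$ constant and put
$$\lambda=\eta,\qquad\ell(s)=\eta\,\ell(u),\qquad\ell(t)=(1-\eta)\ell(u).$$
The path is continuous at $u_1$, because $\phi(b)=\phi(u)$ there. Condition (9) is immediate. The lower bounds on $a,b$ in (7) follow from $s,t\le u$.

The upper bounds in (7) say that $\phi(cu)\le\phi(u)$ for $c\in\{\eta,1-\eta\}$. This holds at $u_1$, by (10) and the stopping rule. In particular $cu_1<v_*$. For $v_*\le u\le u_1$, (E3) now gives
$$\phi(cu)\le\phi(cu_1)\le\phi(u_1)\le\phi(u).$$
For $u\le v_*$ the claim holds because $\phi$ is increasing there.

As $u\to0$ we have $s,t\to0$, so $\Delta\to0$ by (5). Since $\Delta$ is nondecreasing in $u$ along the whole path, it is nonnegative at the starting point. This proves (3).

### 3.5 Proof of (4)

We may center $X$ and $Y$. With $S=X+Y+Z$, independence gives
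$$I(X;Y\mid S)=I(X;X+Z)+I(Y;Y+Z)-I(X+Y;S).$$
Take $(p,q)=(P/\tau,Q/\tau)$, so that $(1-\tau)\kappa(p,q)=0$. The partial derivatives
$$G_p=\tfrac12\Big(\frac1{1+p}-\frac1{1+p+q}\Big),\qquad G_q=\tfrac12\Big(\frac1{1+q}-\frac1{1+p+q}\Big)$$
are positive, and $pG_p+qG_q=G-\kappa/2$. Expanding (3) by (5) gives
$$I(X;Y\mid S)\le\frac n2\kappa+G_p\|X\|^2+G_q\|Y\|^2\le n\Big[\frac\kappa2+\tau\Big(G-\frac\kappa2\Big)\Big]=n\bar G.\qquad∎$$

## 4. The converse: proof of Theorem 1(a)

Consider reliable, weakly secure codes of rate $R$. By Fano's inequality,
$$nR\le I(W;O,X_R+Z'')+o(n).$$
Since $W$ and $O$ are independent, this mutual information is at most $I(X_R;X_R+Z'')\le nC(P_R)$. It is also at most
$$I(W;S,O)\le I(W;S)+I(X;O\mid S)=o(n)+I(X;O\mid S).$$
The Markov chain $(X,S)-Y-O$ gives
$$I(X;O\mid S)\le\min\{I(X;Y\mid S),\ I(Y;O\mid S)\}.$$

The first term, which also appears in [2], is at most $n\bar G$ by (4).

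For the second term let $\sigma>0$ and $\alpha=Q/(1+P+Q)$. The total variance of $O-\alpha S$ is at most $n\big(\sigma^2+\frac{Q(1+P)}{1+P+Q}\big)$. Hence
$$I(Y;O\mid S)\le h(O-\alpha S)-h(\sigma Z')\le nF(P,Q).$$

It remains to compare $\bar G$ with (2). We have
$$e^{2U_\rho}-e^{2G}=\frac{p(1-\rho)^2+\rho^2q(1+p)}{(1+p+q)(1-\rho^2)}>0.$$
Also
$$(1-\rho^2)e^{2U_\rho}=\min_c\big[(1-c)^2p+c^2q+1-2c\rho+c^2\big].$$
So $U_\rho$ is concave in $(p,q)$ and vanishes at the origin. Thus $U_\rho(P,Q)\ge\tau U_\rho(P/\tau,Q/\tau)>\bar G$ for every $\rho$, including the minimizer. ∎

## 5. Achievability: proof of Theorem 2(a)

The constructions combine known techniques: scaled compute-and-forward [10, 1], modulo reduction at the relay [1, 3], hashing [4], a codebook at the jammer [11], and Gaussian shaping on random lattice cosets [12].

Let $c(p,q,r)$ be the strong secrecy capacity when the powers are $p,q$ and the second hop is replaced by a noiseless link of rate $r$. This function is finite, nonnegative and nondecreasing. By time sharing it is concave, and hence continuous for positive arguments. Channel coding on the second hop achieves every rate below $c(P,Q,C(P_R))$ in the original model. So it suffices to show $c(p,q,r)\ge R_i$ for $i=1,2,3,4$.

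In this section $X\sim\mathcal N_p$ and $Y\sim\mathcal N_q$. The abbreviation "w.h.p." means with probability tending to one as $n\to\infty$.

### 5.1 An outer code

**Lemma 5.** For each $n$, let $\Theta=(\Theta_A,\Theta_B,\Theta_0)$, where $\Theta_A$ is a function of $X$, $\Theta_B$ is a function of $Y$, and $\Theta_0$ is independent of the inputs and noises. Let $T$ be a finite-valued function of $(X,\Theta_0)$. Let $J$ be a discrete function of $(S,\Theta)$ with $H(J\mid O,\Theta)\le nr+o(n)$. Then
$$c(p,q,r)\ge\limsup_n\frac1n\big[H(T\mid S,\Theta)-H(T\mid J,O,\Theta)\big].$$

*Proof.* Fix $n$ and $\epsilon>0$, and use $k\to\infty$ blocks. As part of the public code, draw $\Theta_1,\dots,\Theta_k$ independently from the law of $\Theta$. For each message, draw $L_0=\lceil e^{k(I(T;S\mid\Theta)+\epsilon)}\rceil$ codewords from $\prod_iP_{T\mid\Theta_i}$.

The source picks one codeword of its message uniformly at random, and sends $X_i\sim P_{X\mid T_i,\Theta_i}$. The jammer privately draws $Y_i\sim P_{Y\mid\Theta_i}$. Given $\Theta$, the pair $(X,T)$ is independent of $Y$. So, averaged over the code, the blocks are i.i.d. with the original law.

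*Reliability.* The relay conveys $J^k$ by Slepian–Wolf binning, using $H(J\mid O,\Theta)+\epsilon$ nats per block. By the usual random-coding argument, the destination then finds the codeword if the message rate per block is less than
$$I(T;J,O\mid\Theta)-I(T;S\mid\Theta)-\epsilon=H(T\mid S,\Theta)-H(T\mid J,O,\Theta)-\epsilon.$$

*Secrecy.* We use the resolvability argument of [13]. Put $\imath=\log\frac{P(T\mid S,\Theta)}{P(T\mid\Theta)}$. Bound the leakage by the expected relative entropy of the relay's output law, given the message and code, from $\prod_iP_{S\mid\Theta_i}$. Jensen's inequality over the unsent codewords then gives, for $0<\theta\le1$,
$$I(W;S^k\mid\text{code})\le\mathbb E\log\big(1+L_0^{-1}e^{\imath_1+\dots+\imath_k}\big)\le\theta^{-1}L_0^{-\theta}\big(\mathbb Ee^{\theta\imath}\big)^k.$$
The expectation $\mathbb Ee^{\imath}$ is at most the alphabet size of $T$. So $\log\mathbb Ee^{\theta\imath}=\theta I(T;S\mid\Theta)+o(\theta)$, and for small $\theta$ the bound tends to $0$.

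*Power.* By the $L^1$ law of large numbers, the expected powers given the code converge in probability to $p$ and $q$.

Hence some sequence of fixed codes has vanishing error, vanishing leakage, and powers at most $p+\epsilon$ and $q+\epsilon$. Continuity of $c$ completes the proof. ∎

### 5.2 Four lattice tools

Say that a sequence of lattices $\Lambda\subset\mathbb R^n$ has *size* $v$ if its covolume is $(2\pi ev+o(1))^{n/2}$. Write $\lfloor x\rceil_\Lambda$ for the nearest lattice point, with ties broken in a translation-invariant way, and $x\bmod\Lambda=x-\lfloor x\rceil_\Lambda$.

We use lattices $\Lambda_A,\Lambda_B$ of sizes $v_A,v_B$, and set
$$\Theta_A=X\bmod\Lambda_A,\qquad\Theta_B=Y\bmod\Lambda_B,\qquad\xi=X-\Theta_A\in\Lambda_A.$$

**(L1) Decoding.** *Take a fixed number of random vectors $N_i$, each with $|N_i|^2\le nv'$ w.h.p. For every $v>v'$ there are lattices of size $v$ such that each $N_i$ is recoverable w.h.p. from $N_i\bmod\Lambda$.*

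By the Minkowski–Hlawka–Siegel theorem (see [14]), there is a random lattice of covolume $V$ whose expected number of nonzero points in a Borel set is the volume of the set divided by $V$. The expected number of other points of $N_i+\Lambda$ in the ball of radius $\sqrt{nv'}$ is thus at most $(v'/v)^{n/2}\to0$.

Consequently, a vector can be recovered from its coset together with an estimate whose error is one of the $N_i$.

**(L2) Quantization.** *For $d>0$ there are lattices of size $d$ and covering radius at most $\sqrt{nd}$* (Rogers [15]).

Let $U$ be uniform on the Voronoi cell and independent of a pair $(A,\Omega)$. The error $N_0=\lfloor A+U\rceil_\Lambda-A-U$ is uniform on the cell and independent of $(A,\Omega)$ [16]. Suppose that $A=\mu(\Omega)+N$ with $\mathbb E|N|^2\le nv$. The entropy identity for dithered quantizers [16] gives
$$H(\lfloor A+U\rceil_\Lambda\mid\Omega,U)=h(A+N_0\mid\Omega)-h(N_0)\le nC(v/d)+o(n).\tag{11}$$
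Also, if $N\sim\mathcal N_v$ is independent of $N_0$, then $|N+\alpha N_0|^2\le n(v+\alpha^2d+\epsilon)$ w.h.p. for all fixed $\alpha$ and $\epsilon>0$. So in (L1) we may treat $N_0$ as independent noise of variance $d$.

**(L3) Uncertainty.** Say that $\xi$ has *uncertainty* $k$ given $\Omega$ if, for every $\epsilon>0$, its conditional probability satisfies $\mathbb P(\xi\mid\Omega)\le e^{-n(k-\epsilon)}$ w.h.p.

(i) *Let $\Omega_0$ be $S$ or $(S,X+\gamma Y)$, and let $v$ be the conditional variance of a coordinate of $X$ given $\Omega_0$. Then $\xi$ has uncertainty $\frac12\log(v/v_A)$ given $(\Omega_0,\Theta_A)$.*

(ii) *If $Y$ is recoverable w.h.p. from $(Y+Z,\Theta_B)$, then $\xi$ has uncertainty $\frac12\log\frac g{v_Av_B}$ given $(S,\Theta_A,\Theta_B)$.*

For (i), the conditional probability is the ratio of densities $f(X\mid\Omega_0)/f(\Theta_A\mid\Omega_0)$. By the law of large numbers, the numerator is at most $(2\pi ev)^{-n/2}e^{n\epsilon}$ w.h.p. The denominator is a density on a cell of volume $V$, evaluated at its own random point. So it is below $e^{-n\epsilon}/V$ with probability at most $e^{-n\epsilon}$. This proves (i).

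For (ii), apply the same argument to $(X,Y)$ and $\Lambda_A\times\Lambda_B$. The per-coordinate conditional covariance matrix of $(X,Y)$ given $S$ has determinant $g$, so the pair has the stated uncertainty. By hypothesis, $\mathbb P(Y\mid X,S,\Theta_B)\ge\frac12$ w.h.p. Hence the conditional probability of $\xi$ is w.h.p. at most twice that of the pair.

**(L4) Hashing.** Let $z(\xi)\in\mathbb Z^n$ be the coordinates of $\xi$ in a basis of $\Lambda_A$. Let $\omega$ be uniform on $[0,1)^n$, let $L=\lceil e^{n\beta}\rceil$, and define
$$\chi(\xi)=\lfloor L\,\omega\cdot z(\xi)\rfloor\bmod L.$$
This hash is additive up to a carry:
$$\chi(\xi+\xi')-\chi(\xi)-\chi(\xi')\in\{0,1\}\pmod L.\tag{12}$$
Distinct points collide with probability at most $2/L$, because $\omega\cdot z$ is uniform modulo $1$ for $z\neq0$. If $\xi$ has uncertainty $k$ given $\Omega$, and $\omega$ is independent of both, Jensen's inequality gives
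$$H(\chi(\xi)\mid\Omega,\omega)\ge-\mathbb E\log\big(\mathbb P(\xi\mid\Omega)+2/L\big)\ge n\min\{k,\beta\}-o(n).\tag{13}$$

In every scheme below, $T=\chi(\xi)$, and $\Theta_0$ consists of $\omega$ and, if needed, a dither $U$. Since $\log L=O(n)$, an error event of vanishing probability costs only $o(n)$ in the conditional entropy of $T$.

### 5.3 The rate $R_1$

Fix $\gamma\neq0$ and put $A=X+\gamma Y$. The per-coordinate Gaussian conditional variances are
$$\operatorname{Var}(A\mid S)=\nu_\gamma,\qquad\operatorname{Var}(\gamma Y\mid O)=\gamma^2w,\qquad\operatorname{Var}(X\mid S,A)=\gamma^2g/\nu_\gamma.$$
Take $v_A>\max\{\nu_\gamma,\gamma^2w\}$, and choose $\Lambda_A$ by (L1) for the first two estimation errors. Put $\Lambda_B=\Lambda_A/\gamma$ and $\beta=r$. Then $\xi'=\gamma(Y-\Theta_B)$ lies in $\Lambda_A$, and
$$A=\xi+\xi'+\Theta_A+\gamma\Theta_B.$$

The relay recovers $\xi+\xi'$ w.h.p., and $J$ is the hash of its estimate. The destination recovers $\xi'$ w.h.p. from $(O,\Theta_B)$. By (12), $H(T\mid J,O,\Theta)=o(n)$.

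The pair $(A,\Theta_A)$ determines $\Theta_B$. So (L3)(i) and (13) give
$$H(T\mid S,\Theta)\ge H(T\mid S,A,\Theta_A,\omega)\ge n\min\Big\{r,\ \frac12\log\frac{\gamma^2g}{\nu_\gamma v_A}\Big\}-o(n).$$
Apply Lemma 5, let $v_A$ decrease to its lower limit, and optimize over $\gamma$. This gives $R_1$.

### 5.4 The rate $R_2$

Here the relay quantizes onto the source's lattice and forwards only a hash.

Take $v_B>\max\{w,q/(1+q)\}$. By (L1), choose $\Lambda_B$ so that $Y$ is recoverable w.h.p. from each of $(O,\Theta_B)$ and $(Y+Z,\Theta_B)$. Choose $\Lambda_A$ by (L2), with size $v_A=ge^{-2r}/v_B$, and put $\beta=r$. By (L3)(ii) and (13),
$$H(T\mid S,\Theta)\ge nr-o(n).$$

Let $\gamma=p/(1+p)$. The relay computes
$$\zeta=\lfloor\gamma S-\Theta_A+U\rceil_{\Lambda_A}=\xi+\lfloor\gamma S-X+U\rceil_{\Lambda_A}$$
and sets $J=\chi(\zeta)$. We have $\gamma S-X=\gamma Y+N$, where $N=\gamma Z-(1-\gamma)X$ has variance $\gamma$ per coordinate. By recoverability of $Y$, followed by (12) and (11),
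$$H(T\mid J,O,\Theta)\le H(T\mid J,Y,\Theta)+o(n)\le H(\zeta-\xi\mid Y,U)+o(n)\le nC(\gamma/v_A)+o(n).$$

Lemma 5 gives the rate
$$r-C(\gamma/v_A)=-\tfrac12\log\big(e^{-2r}+\gamma v_B/g\big).$$
As $v_B$ decreases to its lower limit, $\gamma v_B/g$ tends to $e^{-2G_\sigma}$. This gives $R_2$.

### 5.5 The rates $R_3$ and $R_4$

Choose a third lattice $\Lambda$ by (L2), with the size $d$ of Theorem 2. The relay sets $J=\lfloor S+U\rceil_\Lambda$. Since $\operatorname{Var}(S\mid O)=1+p+w$, inequality (11) gives $H(J\mid O,\Theta)\le nr+o(n)$. The destination forms $\hat S=J-U=S+N_0$. We take $\beta$ larger than the uncertainties computed below.

For $R_3$, take
$$v_B>\max\Big\{\frac q{1+q},\ \Big(\frac1q+\frac1{\sigma^2}+\frac1{1+p+d}\Big)^{-1}\Big\},\qquad v_A>\frac{p(1+d)}{1+p+d}.$$
The three thresholds are the mean squared errors of the best linear estimates of $Y$ from $Y+Z$, of $Y$ from $(O,\hat S)$, and of $X$ from $\hat S-Y$. Choose $\Lambda_B$ and $\Lambda_A$ by (L1) for these errors.

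The destination recovers first $Y$ and then $X$, w.h.p. So $H(T\mid J,O,\Theta)=o(n)$. By (L3)(ii), (13) and Lemma 5, we get $c(p,q,r)\ge\frac12\log\frac g{v_Av_B}$. At the lower limits of $v_A$ and $v_B$, this equals $R_3$.

For $R_4$, let $\Theta_B$ be constant and take $v_A>\frac{p(1+w+d)}{1+p+w+d}$. By (L1), the destination recovers $X$ w.h.p. from $(\hat S,O,\Theta_A)$. Apply (L3)(i) with $\operatorname{Var}(X\mid S)=\frac{p(1+q)}{1+p+q}$, followed by (13) and Lemma 5. This gives $R_4$. ∎

## 6. Remaining proofs

**Proof of Theorem 1(b).** The definition of $R_3$ gives
$$(1+d)e^{2R_3}=\frac{\min\big\{(1+p+d)(1+q),\ (1+p+d)(1+q/\sigma^2)+q\big\}}{1+p+q}.$$
The right side increases with $d$, and at $d=0$ it equals $e^{2\min\{G,F\}}$. Therefore
$$R_3\ge\min\{G,F\}-C(d).\tag{14}$$

For $\theta\in(0,1]$, use $R_3$ at $(P,Q,C(P_R))/\theta$ for a fraction $\theta$ of the time. Then
$$d\le\frac{1+(P+Q)/\theta}{(1+P_R)^{1/\theta}-1}\le\frac{1+P+Q}{P_R},$$
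by $w\le q$ and Bernoulli's inequality. There are two cases.

- If $\sigma^2\ge1+1/P$, take $\theta=1$. Then $\min\{G,F\}=F(P,Q)\ge B$.
- If $\sigma^2\le1+\tau/P$, take $\theta=\tau$. Then $G\le F$ at $(P/\tau,Q/\tau)$, so $\tau\min\{G,F\}=\bar G\ge B$.

In both cases (14) gives the lower bound. The upper bound is part (a). ∎

**Proof of Theorem 1(c).** Suppose first that $\tau<1$. At $(p,q)=(P/\tau,Q/\tau)$ we have $\kappa=0$, so $pq<12/5$ by (E1). Hence $g\le\sqrt{pq}/2<1$. Thus $B<\frac12\log2$, and there is nothing to prove.

Now suppose that $\tau=1$, and evaluate everything at $(P,Q)$. Put $\gamma=P/(1+P)$. Then $B=C(\Gamma)$, where $\Gamma=\min\{g,\ g/(\gamma\sigma^2)\}$. Since $\nu_\gamma=\gamma$ and $w\le\sigma^2$,
$$K_\gamma=\tfrac12\log\min\{g,\ g/(\gamma w)\}\ge\tfrac12\log\Gamma.$$
As $K\ge0$, it follows that
$$B-K\le\min\{C(\Gamma),\ C(1/\Gamma)\}\le\tfrac12\log2.$$
The rate $R_1$ now proves the claim. The gap also tends to zero as $\Gamma\to\infty$, uniformly in $P_R$. ∎

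**Proof of Theorem 2(b).** Put $r=C(P_R)$. If $r\le K$, then $R_1=r$ meets the upper bound.

For the other case we first show that $K<\min\{G,F\}$. We have
$$(1+p+q)\nu_\gamma=p(1+q)-2\gamma pq+\gamma^2q(1+p).$$
Applying the AM–GM inequality to the first and last terms gives
$$e^{2K_\gamma}\le\frac{\gamma^2g}{\nu_\gamma^2}\le\frac{\big(\sqrt{(1+p)(1+q)}+\sqrt{pq}\big)^2}{4(1+p+q)}<e^{2G}.$$
Minimizing over $\gamma$ gives $\nu_\gamma\ge p/(1+p)$. So, for $\sigma>0$,
$$e^{2K_\gamma}\le\frac g{\nu_\gamma w}\le\frac{1+p}{1+p+q}\Big(1+\frac q{\sigma^2}\Big)<e^{2F}.$$
Both bounds are uniform in $\gamma$, and $G,F>0$. Hence $K<\min\{G,F\}$.

Suppose $r>K$. By (14) there is $r'>r$ with $R_3(P,Q,r')>K$. Use that scheme for a fraction $\theta=(r-K)/(r'-K)$ of the time. For the remaining time use $R_1$ at link rate $K$, or stay silent if $K=0$. The average link rate is $r$, and the secrecy rate is
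$$(1-\theta)K+\theta R_3(P,Q,r')>K.\qquad∎$$

## 7. What remains open

We do not determine the capacity exactly for general finite $P_R$. We also do not determine the limit $P_R\to\infty$ in the window $1+\tau/P<\sigma^2<1+1/P$, which is empty unless $PQ<12/5$. The half-bit bound of Theorem 1(c) applies in both cases.
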